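\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title[Fourier restriction to smooth simple curves]{A short proof of the restriction theorem for smooth simple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the curve $\gamma(t)=(t,t^2,\dots,t^{n-1},\phi(t))$, with $\phi$ smooth on a compact interval $I$, and put $D=n(n+1)/2$. Chen, Fan and Wang proved that
$$\left(\int_I |\hat f(\gamma(t))|^q\,|\phi^{(n)}(t)|^{1/D}\,dt\right)^{1/q}\le C\|f\|_{L^p(\mathbb R^n)}$$
for $1\le p<1+1/D$ and $1\le q<p'/D$, and that $q=p'/D$ is allowed with any larger power of the weight. We give a short proof whose only input from Fourier analysis is the Hausdorff--Young inequality. The main step, which includes Drury's theorem for the moment curve on the critical line, is a Bourgain--Guth argument applied to a partition into intervals of equal mass.
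\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$, a compact interval $I$ and a smooth curve $\gamma:I\to\mathbb R^n$. The restriction problem for $\gamma$ asks for which exponents $p,q$ and weights $w$ the inequality
\begin{equation}\label{eq:restriction}
\left(\int_I |\hat f(\gamma(t))|^q\,w(t)\,dt\right)^{1/q}\le C\|f\|_{L^p(\mathbb R^n)}
\end{equation}
holds for all Schwartz functions $f$. Here $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$. We write $p'$ for the exponent conjugate to $p$, and
$$D=\frac{n(n+1)}2,\qquad \tau=\det[\gamma',\dots,\gamma^{(n)}],\qquad w_\varepsilon=|\tau|^{\frac1D+\varepsilon}.$$
Thus $w_0\,dt$ is affine arclength.

If the torsion $\tau$ has no zeros, then \eqref{eq:restriction} holds with $w=w_0$ for $1\le p<1+1/D$ and $1\le q\le p'/D$. For $n\ge3$ this is a theorem of Drury \cite{Drury}, who improved on results of Prestini \cite{Prestini} and Christ \cite{Christ}. The same range is known for monomial curves (Bak, Oberlin and Seeger \cite{BOS}) and for polynomial curves (Stovall \cite{Stovall}). If $\tau$ oscillates, the bound can fail on the \emph{critical line} $q=p'/D$. Sj\"olin \cite{Sjolin} showed this in the plane, and recovered the line by using $w_\varepsilon$ with $\varepsilon>0$.

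Chen, Fan and Wang \cite{CFW} carried both of Sj\"olin's results over to the \emph{simple curves}
\begin{equation}\label{eq:simple}
\gamma(t)=\big(t,t^2,\dots,t^{n-1},\phi(t)\big),
\end{equation}
whose torsion is a constant multiple of $\phi^{(n)}$. Jesurum \cite{Jesurum} later extended their restriction bounds to arbitrary smooth curves. The purpose of this note is to give a short proof of the main theorem of \cite{CFW}.

\begin{thm}[{\cite[Theorem~1]{CFW}}]\label{thm:main}
Suppose that $\gamma$ has the form \eqref{eq:simple} with $\phi\in C^\infty(I)$, and that $1\le p<1+1/D$. Then \eqref{eq:restriction} is valid under either of the following assumptions:

(i) $w=w_\varepsilon$ for some $\varepsilon>0$, and $1\le q\le p'/D$;

(ii) $w=w_0$ and $1\le q<p'/D$.
\end{thm}

As in \cite{CFW}, the theorem is obtained by a dyadic summation from two lemmas. Ours are one-sided versions of Lemmas 1 and 8 of that paper, and the simplification lies in their proofs. The first is a uniform bound for arcs on which the torsion is bounded below.

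\begin{lem}\label{lem:uniform}
Suppose that $\gamma$ has the form \eqref{eq:simple}, where $\phi\in C^n(I)$ and $|\phi^{(n)}|\ge r>0$ on $I$. If $1<p<1+1/D$ and $q=p'/D$, then
$$\|\hat f\circ\gamma\|_{L^q(I)}\le C r^{-1/p'}\|f\|_{L^p(\mathbb R^n)},$$
where $C$ depends on $n$ and $p$ alone.
\end{lem}

The second counts the arcs that are needed. For $\beta>0$, we write $\varphi\in C^\beta(I)$ if the derivative of $\varphi$ of order $d=\lceil\beta\rceil-1$ exists and is H\"older continuous with exponent $\beta-d$.

\begin{lem}\label{lem:cover}
Let $\varphi\in C^\beta(I)$ be real-valued. For every $r>0$, the set $\{|\varphi|\ge r\}$ can be covered by at most $C(1+r^{-1/\beta})$ compact subintervals of $I$ on which $|\varphi|\ge r/2$. The constant $C$ does not depend on $r$.
\end{lem}

The difficulty is in Lemma \ref{lem:uniform}, which contains Drury's theorem for the moment curve. In \cite{CFW} and \cite{Jesurum} this step is done by Drury's method of offspring curves. That method improves the exponent by iteration, and each round uses mixed-norm interpolation, a weak-type bound for the Vandermonde determinant \cite{DM}, and real interpolation. Ham and Lee \cite{HL}, whose work is the closest to ours, avoided offspring curves by combining the argument of Bourgain and Guth \cite{BG} with a rescaling of short arcs. Rescaling gains nothing on the critical line, however, and their theorem omits that line, which case (i) requires. For nondegenerate curves and $q=2$ there is also a recent Stein--Tomas type proof by Cuenin, Denson and Hickman \cite{CDH}.

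We reach the critical line by making two changes to the Bourgain--Guth argument. First, to estimate the extension operator at a function $g$, we cut $I$ into $K$ intervals that carry equal shares of $\int|g|^{q'}$. This device comes from the proof of the Christ--Kiselev lemma \cite{CK}. It produces a factor $K^{1/p'-1/q'}$ without any rescaling, and on the critical line the exponent is negative exactly when $p<1+1/D$. Second, as we now have no control of the lengths of the intervals, we use a multilinear estimate in which the gaps need only be as long as the \emph{shortest} interval. Among any $2n$ nonoverlapping intervals there are $n$ with this property. To our knowledge this combination is new. It works with one curve and one pair of exponents throughout, and gives the strong-type bound directly. Beyond calculus and basic facts about $L^p$ spaces, we use only the Hausdorff--Young inequality
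$$\|\hat f\|_{L^m(\mathbb R^n)}\le\|f\|_{L^{m'}(\mathbb R^n)},\qquad 2\le m\le\infty.$$

Sections \ref{sec:uniform} and \ref{sec:cover} contain the proofs of the two lemmas. Section \ref{sec:main} deduces Theorem \ref{thm:main}, together with the version for finite smoothness given in \cite{CFW}. The letter $C$ stands for various constants.

\section{Proof of Lemma \ref{lem:uniform}}\label{sec:uniform}

In this section the constants depend only on $n$ and $p$. The hypotheses say that $D+1<p'<\infty$ and $1/q'=1-D/p'$. Since $D+1-2n=(n-1)(n-2)/2\ge0$, they imply
\begin{equation}\label{eq:exponents}
p'>2n,\qquad q'<p'.
\end{equation}
By duality, we must prove that $\|\mathcal Eg\|_{p'}\le Cr^{-1/p'}\|g\|_{q'}$, where
$$\mathcal Eg(x)=\int_I e^{-2\pi ix\cdot\gamma(t)}g(t)\,dt.$$

Call $n$ intervals of positive length \emph{separated} if the distance between any two of them is at least the length of the shortest of the $n$.

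\begin{lem}\label{lem:multi}
Under the hypotheses of Lemma \ref{lem:uniform}, let $J_1,\dots,J_n\subset I$ be separated, and let $g_i\in L^{q'}(I)$ vanish outside $J_i$. Then
$$\Big\|\prod_{i=1}^n\mathcal Eg_i\Big\|_{p'/n}\le Cr^{-n/p'}\prod_{i=1}^n\|g_i\|_{q'}.$$
\end{lem}

The proof uses the change of variables of Prestini \cite{Prestini} and Christ \cite{Christ}. Its Jacobian and its injectivity are classical (see \cite[Section~2]{CFW} and \cite{Steinig}), but we include the short arguments.

\begin{proof}
Number the intervals so that $J_1$ is a shortest one, and let $\ell=|J_1|$. For $t$ in the box $R=J_1\times\dots\times J_n$, put
$$\Gamma(t)=\sum_{i=1}^n\gamma(t_i),\qquad V(t)=\prod_{i<j}|t_j-t_i|,$$
and let $\Delta(t)=\det[\gamma'(t_1),\dots,\gamma'(t_n)]$ be the Jacobian of $\Gamma$.

Let $L(u)=cu^{n-1}+\cdots$ be the polynomial of degree at most $n-1$ that agrees with $\phi'$ at $t_1,\dots,t_n$. Replacing $\phi'$ by $L$ in the last row reduces $\Delta$ to a Vandermonde determinant, so $|\Delta(t)|=(n-1)!\,|c|\,V(t)$. By Rolle's theorem, applied $n-1$ times to $\phi'-L$, the number $(n-1)!\,c$ is a value of $\phi^{(n)}$. Hence
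\begin{equation}\label{eq:jacobian}
|\Delta(t)|\ge rV(t).
\end{equation}
In particular $\Delta$ has no zeros on $R$, and so has constant sign there.

It follows that $\Gamma$ is injective on $R$. Indeed, for $s,t\in R$,
$$\Gamma(t)-\Gamma(s)=\sum_{i=1}^n(t_i-s_i)v_i,\qquad v_i=\int_0^1\gamma'\big(s_i+u_i(t_i-s_i)\big)\,du_i.$$
By multilinearity, $\det[v_1,\dots,v_n]$ is an average of values of $\Delta$ on $R$, so the $v_i$ are linearly independent. Put $m=p'/n>2$. For a Schwartz function $f$, the substitution $\xi=\Gamma(t)$ and the Hausdorff--Young inequality now give
\begin{equation}\label{eq:HY}
\Big(\int_R|\hat f\circ\Gamma|^m\,V\,dt\Big)^{1/m}\le r^{-1/m}\|\hat f\|_m\le r^{-1/m}\|f\|_{m'}.
\end{equation}

Next we use the separation. We have $V^2=V_1\cdots V_n$, where $V_i=\prod_{j\ne i}|t_j-t_i|$. Thus $V^2\ge\min_iV_i^n$, and
$$V^{-\frac2{n-1}}\le\sum_{i=1}^nV_i^{-\frac n{n-1}}.$$
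To integrate the $i$th term, take as coordinates $t_1$ and the differences $h_j=t_j-t_i$, $j\ne i$. This substitution has determinant $\pm1$, and on $R$ we have $t_1\in J_1$ and $|h_j|\ge\ell$. Therefore
\begin{equation}\label{eq:V}
\int_RV^{-\frac2{n-1}}\,dt\le n\ell\Big(\int_{|h|\ge\ell}|h|^{-\frac n{n-1}}\,dh\Big)^{n-1}=n(2n-2)^{n-1}.
\end{equation}

Finally, by Fubini's theorem,
$$\int_{\mathbb R^n}f\prod_{i=1}^n\mathcal Eg_i\,dx
=\int_R\Big[(\hat f\circ\Gamma)\,V^{1/m}\Big]\cdot V^{-1/m}\cdot\prod_{i=1}^ng_i(t_i)\,dt.$$
Apply H\"older's inequality to the three factors, with exponents $m$, $p'/(D-n)$ and $q'$. This is allowed because
$$\frac n{p'}+\frac{D-n}{p'}+\frac1{q'}=1.$$
The first factor is controlled by \eqref{eq:HY}. The second is controlled by \eqref{eq:V}, since $n/(D-n)=2/(n-1)$. The integral is therefore at most $Cr^{-1/m}\|f\|_{m'}\prod_i\|g_i\|_{q'}$ in absolute value, and the lemma follows by duality.
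\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Fix a ball $B\subset\mathbb R^n$, and let $A$ be the norm of $\mathcal E$ as an operator from $L^{q'}(I)$ to $L^{p'}(B)$. It is finite, because $|\mathcal Eg|\le|I|^{1/q}\|g\|_{q'}$. By \eqref{eq:exponents} we can choose an integer $K\ge2n$, depending only on $n$ and $p$, such that
$$2nK^{\frac1{p'}-\frac1{q'}}\le\frac12.$$
Let $\|g\|_{q'}=1$. The indefinite integral of $|g|^{q'}$ is continuous, so we can cut $I$ into consecutive intervals $I_1,\dots,I_K$ such that the functions $g_k=g1_{I_k}$ satisfy
$$\|g_k\|_{q'}=K^{-1/q'}.$$

\emph{Among any $2n$ of these intervals there are $n$ that are separated.} To see this, list the $2n$ intervals from left to right and mark a shortest one. Keep every second interval, in such a way that the marked one is kept. Between any two kept intervals lies a discarded one, which is at least as long as the marked one.

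Given $x$, select $2n$ indices $k$ for which $|\mathcal Eg_k(x)|$ is largest. Among them choose a set $S$ of $n$ indices whose intervals are separated. For each unselected index $j$, the number $|\mathcal Eg_j(x)|$ is at most the geometric mean of the $|\mathcal Eg_k(x)|$ with $k\in S$. Since $\mathcal Eg=\sum_k\mathcal Eg_k$, we obtain the pointwise bound
$$|\mathcal Eg|\le 2n\Big(\sum_{k=1}^K|\mathcal Eg_k|^{p'}\Big)^{1/p'}+K\sum_S\prod_{k\in S}|\mathcal Eg_k|^{1/n},$$
where $S$ now runs over all sets of $n$ indices whose intervals are separated. There are at most $K^n$ such sets.

Take norms in $L^{p'}(B)$, using the definition of $A$ for the first term and Lemma \ref{lem:multi} for the second. This gives
$$\|\mathcal Eg\|_{L^{p'}(B)}\le 2nK^{\frac1{p'}-\frac1{q'}}A+CK^{n+1}r^{-1/p'}\le\frac A2+CK^{n+1}r^{-1/p'}.$$
Taking the supremum over $g$, we find that $A\le2CK^{n+1}r^{-1/p'}$. This bound is independent of $B$, and letting $B$ increase to $\mathbb R^n$ finishes the proof.
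\end{proof}

The form \eqref{eq:simple} was used only to obtain \eqref{eq:jacobian}. The conclusion of Lemma~\ref{lem:uniform} therefore holds for every $C^1$ curve that satisfies \eqref{eq:jacobian} on $I^n$.

\section{Proof of Lemma \ref{lem:cover}}\label{sec:cover}

We replace $\varphi$ by its Taylor polynomials on short intervals. This is a standard way of counting components; compare Yomdin \cite{Yomdin}, and the use of polynomial approximation in \cite{Jesurum}.

Let $d=\lceil\beta\rceil-1$. By Taylor's theorem there is a constant $M$ such that, on every interval $J\subset I$, the function $\varphi$ is within $M|J|^\beta$ of a polynomial $T_J$ of degree at most $d$. Cut $I$ into at most $C(1+r^{-1/\beta})$ compact intervals $J$ with $M|J|^\beta\le r/4$. Within each of them,
$$\{|\varphi|\ge r\}\subset\{|T_J|\ge 3r/4\}\subset\{|\varphi|\ge r/2\}.$$
The polynomial $T_J^2-(3r/4)^2$ is constant or has at most $2d$ zeros. Hence the middle set is a union of at most $2d+1$ compact intervals, some of which may be points. Collecting these intervals over all $J$ gives the required cover. \qed

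\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $p=1$, the bound \eqref{eq:restriction} holds for every $q$ and every bounded weight, since $|\hat f|\le\|f\|_1$. For $p>1$ we prove the following more general statement, by the same summation as in \cite[Section~4]{CFW}.

\begin{thm}[{\cite[Theorem~2]{CFW}}]\label{thm:holder}
Suppose that $\gamma$ has the form \eqref{eq:simple} with $\phi\in C^{n+\beta}(I)$, where $\beta>0$. Let $1<p<1+1/D$ and $1\le q\le p'/D$. Then \eqref{eq:restriction} is valid with $w=w_\varepsilon$ whenever
$$\sigma:=\frac1D+\varepsilon-\frac q{p'}>\frac1\beta.$$
\end{thm}

\begin{proof}
The weight vanishes outside the union of the sets
$$E_k=\{t\in I:2^{-k}\le|\phi^{(n)}(t)|<2^{1-k}\},\qquad k\in\mathbb Z.$$
These are empty for $k$ less than some $k_0$, and on $E_k$ we have $w_\varepsilon\le C2^{-k(1/D+\varepsilon)}$. By Lemma \ref{lem:cover}, the set $E_k$ is covered by at most $C(1+2^{k/\beta})$ compact intervals $J\subset I$ on which $|\phi^{(n)}|\ge2^{-k-1}$. For each such $J$, H\"older's inequality and Lemma \ref{lem:uniform} give
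$$\int_J|\hat f\circ\gamma|^q\,dt\le|I|^{1-qD/p'}\,\|\hat f\circ\gamma\|_{L^{p'/D}(J)}^q\le C2^{kq/p'}\|f\|_p^q,$$
with $C$ independent of $k$ and $J$. Summing over $J$ and $k$, we get
$$\int_I|\hat f\circ\gamma|^q\,w_\varepsilon\,dt\le C\|f\|_p^q\sum_{k\ge k_0}(1+2^{k/\beta})\,2^{-k\sigma}.$$
The series converges because $\sigma>1/\beta$.
\end{proof}

In both cases of Theorem \ref{thm:main} we have $\sigma>0$. As $\phi$ is smooth, Theorem \ref{thm:holder} applies with any $\beta>1/\sigma$, and Theorem \ref{thm:main} follows. \qed

\end{document}
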